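\documentclass[10pt]{amsart}
\usepackage{amsthm}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Real}{\mathbb{R}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\frakh}{\mathfrak{h}}
\newcommand{\frakk}{\mathfrak{k}}

\begin{document}

\title[Killing fields and Einstein extensions]{Killing fields and Einstein extensions of homogeneous Ricci solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of He, Petersen and Wylie that a non-trivial normal semi-algebraic Ricci soliton has an Einstein one-dimensional extension. The only fact about curvature that we use is that the Ricci operator sends a Killing field to the divergence of a skew-symmetric tensor. The converse of the theorem, the warped product Einstein extensions, and the homogeneous Einstein extensions of every codimension then follow in a few lines each.
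\end{abstract}

\maketitle

\section{Introduction}

A \emph{Ricci soliton} is a Riemannian manifold $(N,h)$ with $\Ric=\lambda h+\frac12\mathcal{L}_Xh$ for a constant $\lambda$ and a vector field $X$. It is \emph{expanding} when $\lambda<0$. A soliton on a homogeneous space $N=H/K$ is \emph{semi-algebraic} when $X$ comes from a derivation $D$ of the Lie algebra $\frakh$ of $H$, see \cite{Ja1}. Its Ricci operator is then
\begin{equation}\label{eqn:soliton}
\Ric^N=\lambda I+S,
\end{equation}
where $S$ is the symmetric part of the map induced by $D$ on the tangent space. The soliton is \emph{normal} if this map commutes with its adjoint. For each $\alpha\in\Real$, adjoining to $\frakh$ a unit vector $\xi$ orthogonal to $N$ with $\ad_\xi=\alpha D$ gives a homogeneous space of one more dimension, called a \emph{one-dimensional extension} of $N$. Precise definitions are in Section 2.

J. Lauret \cite{La1} found that algebraic solitons on nilpotent groups extend in this way to Einstein manifolds. C. He, P. Petersen and W. Wylie generalized this to all homogeneous spaces \cite[Theorems 1.1 and 3.2]{HPW}. Our purpose is to give a simpler proof of their theorem, which we state as follows.

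\begin{thm}\label{thm:main}
Let $(N,h)$ be a normal semi-algebraic Ricci soliton with $\lambda<0$ and $S\neq0$. Then $\tr S>0$, and the one-dimensional extension with $\alpha^2=1/\tr S$ is Einstein with Einstein constant $\lambda$.

Conversely, suppose that a semi-algebraic Ricci soliton is not Ricci flat and that its extension by $\alpha D$ is Einstein. Then $D$ is normal, $\lambda<0$ and $\alpha^2\tr S=1$.
\end{thm}

\begin{rem}
The hypothesis in \cite{HPW} reads ``non-flat, non-trivial'', and it is taken there to imply $\lambda<0$ and $S\ne0$. Here products of Einstein and Euclidean spaces count as trivial, and every homogeneous soliton with $\lambda\geq0$ is locally such a product by \cite{Na,PW}; see \cite[Section 2]{La2}. The converse shows that the sign condition cannot be dropped, as the example $\mathbb{S}^2\times\Real$ illustrates. Also, a homogeneous space is Ricci flat only if it is flat \cite{AK}. These facts serve only to match the wording of the two statements, and our proofs do not use them.
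\end{rem}

An $n$-manifold $(M,g)$ is \emph{$(\lambda,n+m)$-Einstein} if it carries a positive function $w$ with
\begin{equation}\label{eqn:wpe}
\Hess w=\frac{w}{m}\left(\Ric-\lambda g\right).
\end{equation}
The same argument gives the other two existence results of \cite{HPW}, Theorem 1.4 and Corollary 1.5 there.

\begin{thm}\label{thm:wpe}
Let $(N^{n-1},h)$ be as in the first part of Theorem \ref{thm:main} and let $m>0$. The one-dimensional extension with $\alpha^2=1/(\tr S-\lambda m)$ is $(\lambda,n+m)$-Einstein with $w=e^{\lambda\alpha r}$, where $r$ is the signed distance to $N$.
\end{thm}

\begin{cor}\label{cor:codim}
For every integer $m\geq0$, such a soliton $N^{n-1}$ has a homogeneous Einstein extension $E^{n+m}$ with Einstein constant $\lambda$.
\end{cor}

The proof of Theorem \ref{thm:main} in \cite{HPW} finds the shape operator of $N$ and its covariant derivative through a Riemannian submersion from the group, and inserts them into the Gauss, Codazzi and radial curvature equations. It then needs two identities on the soliton. One is $\dv S=0$, from the contracted Bianchi identity. The other is $\tr(S^2)=-\lambda\tr S$, from the formula for the Laplacian of the scalar curvature. R. Lafuente and J. Lauret \cite{LL} obtain Einstein metrics from algebraic solitons by means of a structure theory based on geometric invariant theory. D. Alekseevsky and Y. Nikolayevsky \cite[Theorem 1]{AN} use moving frames to decide when a metric $dr^2+h(e^{rB}\cdot,e^{rB}\cdot)$, with $B$ symmetric, is Einstein. To apply their criterion to a soliton one again needs the two identities above.

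We replace all of these ingredients by one formula: for a Killing field $Z$, the vector field $\Ric(Z)$ is the divergence of the skew-symmetric tensor $-\nabla Z$. Applied to the Killing fields of $N$, it gives the Ricci operator of the extension on all vectors tangent to $N$. Applied to the one remaining Killing field, it gives the last eigenvalue, and the identity $\tr(S^2)=-\lambda\tr S$ comes out as a by-product. No Christoffel symbol or component of the full curvature tensor has to be computed, and no reductive decomposition is chosen.

\begin{rem}
The formula for $\Ric(Z)$ is classical and goes back to S. Bochner \cite{Bo}. Its consequence $\dv\Ric(Z)=0$, a form of the contracted Bianchi identity, is the conservation law of A. Komar \cite{Ko}. Using such a law to recover the normal Einstein equation from the tangential ones is a familiar device in cohomogeneity one, see \cite{EW}. Our model of the extension as a metric on $\Real\times N$ is close to that of \cite{AN}.
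\end{rem}

\begin{rem}
M. Jablonski \cite{Ja2}, building on \cite{LL}, has since shown that the derivation of a semi-algebraic soliton can always be chosen symmetric. We neither use nor reprove this, nor the structure theory of homogeneous $(\lambda,n+m)$-Einstein manifolds in \cite{HPW,Laf}.
\end{rem}

Section 2 contains the definitions and the formula for Killing fields. In Section 3 we compute the Ricci operator of the extension and deduce the three results above.

\section{Preliminaries}

We first describe the extension as a metric on $\Real\times N$, and then recall the formula for Killing fields together with its proof.

\subsection{Semi-algebraic solitons and their extensions}
Let $(N=H/K,h)$ be a connected Riemannian homogeneous space with base point $o=eK$. Let $D$ be a derivation of $\frakh$ which preserves $K$. This means that $e^{tD}=d\Phi_t$ for a one-parameter group of automorphisms $\Phi_t$ of $H$ with $\Phi_t(K)=K$. (If $H$ is simply connected and $K$ is connected, it just means $D\frakk\subset\frakk$.) We also write $D$ for the induced map on $T_oN=\frakh/\frakk$, and $S$ and $A$ for its symmetric and skew-symmetric parts.

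\begin{definition}
The space $(N,h)$ is a \emph{semi-algebraic Ricci soliton} with derivation $D$ if \eqref{eqn:soliton} holds at $o$. It is \emph{normal} if $[S,A]=0$.
\end{definition}

From now on we assume \eqref{eqn:soliton}, and we extend $S$ to the $H$-invariant tensor field $\Ric^N-\lambda I$. In particular $\tr S$ is constant. The maps $\phi_t(aK)=\Phi_t(a)K$ form the flow of a vector field $X$, and
\[
\phi_t\circ a=\Phi_t(a)\circ\phi_t\quad(a\in H),\qquad \phi_t(o)=o,\qquad (d\phi_t)_o=e^{tD}.
\]
Thus $X$ vanishes at $o$ with linearization $D$. Each $\phi_t^*h$ is $H$-invariant, so the identity $\mathcal{L}_Xh=2h(S\cdot,\cdot)$, which is clear at $o$, holds everywhere.

\begin{definition}
For $\alpha\in\Real$, the \emph{one-dimensional extension} of $(N,h)$ by $\alpha D$ is
\[
M=\Real\times N,\qquad g=dr^2+h_r,\qquad h_r=\phi_{-\alpha r}^*h.
\]
\end{definition}

This is the space defined in \cite{HPW}. Indeed, let $G=H\rtimes\Real$, where $s\in\Real$ acts on $H$ by $\Phi_{\alpha s}$, so that the generator $\xi$ of $\Real$ has $\ad_\xi=\alpha D$. Then
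\[
(a,s)\cdot(r,y)=(r+s,\,a\,\phi_{\alpha s}(y))
\]
is a transitive isometric action of $G$ on $M$ which preserves $\partial_r$. The isotropy group of $p=(0,o)$ is $K$. The Killing field of $\xi$ is
\[
\xi^*=\partial_r+\alpha X,
\]
which at $p$ is a unit normal to $N=\{0\}\times N$.

Differentiating $h_r$ gives $\partial_rh_r=2h_r(T_r\cdot,\cdot)$, where $T_r=-\alpha\,\phi_{-\alpha r}^*S$. At $o$ this is $T_r=-\alpha\, e^{\alpha rD}Se^{-\alpha rD}$. Hence, with $v=\sqrt{\det h_r}$ in local coordinates on $N$,
\begin{equation}\label{eqn:T}
T_0=-\alpha S,\qquad \partial_r\log v=\tr T_r=-\alpha\tr S,\qquad (\partial_rT_r)_p=\alpha^2[S,A].
\end{equation}

\subsection{Killing fields}
Repeated indices are summed.

\begin{lem}\label{lem:Killing}
Let $Z$ be a Killing field of a Riemannian metric $g$. In local coordinates put $v=\sqrt{\det g}$ and
\[
F^{ij}=\nabla^iZ^j=\tfrac12\,g^{ik}g^{jl}\left(\partial_kZ_l-\partial_lZ_k\right).
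\]
Then
\[
\Ric(Z)^j=-\frac1v\,\partial_i\left(vF^{ij}\right)\qquad\text{and}\qquad\dv\Ric(Z)=0.
\]
\end{lem}

\begin{proof}
By the definition of curvature, $\Ric(Z)^j=\nabla_i\nabla^jZ^i-\nabla^j\nabla_iZ^i$. As $F$ is skew-symmetric, this equals $-\nabla_iF^{ij}=-v^{-1}\partial_i(vF^{ij})$. For the same reason $v\dv\Ric(Z)=-\partial_j\partial_i(vF^{ij})=0$.
\end{proof}

\section{One-dimensional extensions of semi-algebraic solitons}

All of the results follow from one formula for the Ricci operator of $M$.

\subsection{The Ricci operator}
We extend operators on $T_oN$ to $T_pM$ by zero on $\partial_r$, while $I$ always denotes the identity of the space at hand.

\begin{prop}\label{prop:Ric}
A semi-algebraic Ricci soliton satisfies $\tr(S^2)=-\lambda\tr S$. With $\theta=\alpha^2\tr S$, the Ricci operator of its extension by $\alpha D$ is given at $p$ by
\begin{equation}\label{eqn:Ric}
\Ric^M=\theta\lambda I+(1-\theta)\Ric^N-\alpha^2[S,A].
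\end{equation}
\end{prop}

\begin{proof}
Use the coordinate $x^0=r$ together with coordinates $x^a$ on $N$.

\smallskip
\textsc{Step 1.} Let $Z$ be the Killing field on $M$ of an element of $\frakh$. Its components $Z^a$ do not depend on $r$, and $Z^0=0$. So along $r=0$ the components $F^{ab}$ are those of $Z$ on $(N,h)$, while for all $r$
\[
F^{0b}=\tfrac12\,h_r^{ba}\,\partial_r\big((h_r)_{ac}Z^c\big)=(T_rZ)^b.
\]
Lemma \ref{lem:Killing}, on $M$ and on $N$, and \eqref{eqn:T} give at $p$
\begin{align*}
\Ric^M(Z)^b&=\Ric^N(Z)^b-v^{-1}\partial_r(v\,T_rZ)^b=\big(\Ric^N(Z)-\theta SZ-\alpha^2[S,A]Z\big)^b,\\
\Ric^M(Z)^0&=\dv_N(T_0Z)=-\alpha\dv_N\big(\Ric^N(Z)-\lambda Z\big)=0.
\end{align*}
These fields $Z$ span $T_oN$. Hence $\Ric^M$ preserves $T_oN$ and acts on it as
\[
P=\lambda I+(1-\theta)S-\alpha^2[S,A].
\]
This is \eqref{eqn:Ric} on $T_oN$. Since $\Ric^M$ is symmetric and $G$-invariant, we also get $\Ric^M(\partial_r)=c\,\partial_r$ on all of $M$, for a constant $c=c(\alpha)$.

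\smallskip
\textsc{Step 2.} By Lemma \ref{lem:Killing}, the field $\Ric^M(\xi^*)=c\,\partial_r+\alpha\,\Ric^M(X)$ is divergence free. We have $\dv\partial_r=-\alpha\tr S$ by \eqref{eqn:T}. Since $X$ vanishes at $o$ with linearization $D$, the divergence of $\Ric^M(X)$ at $p$ is $\tr(PD)=\tr(PS)$. So $c\tr S=\tr(PS)$ when $\alpha\neq0$. As $\tr([S,A]S)=0$, this says
\[
\big(c(\alpha)+\alpha^2\tr(S^2)\big)\tr S=\lambda\tr S+\tr(S^2).
\]
The right side does not depend on $\alpha$. The left side tends to $0$ with $\alpha$, because $g$ depends smoothly on $\alpha$ and is the product metric when $\alpha=0$. So both sides vanish, and in particular $\tr(S^2)=-\lambda\tr S$.

If $\tr S\neq0$ we conclude that $c=-\alpha^2\tr(S^2)=\theta\lambda$. If $\tr S=0$, then $S=0$, so $g$ is a product and $c=0=\theta\lambda$. This is \eqref{eqn:Ric} on $\partial_r$.
\end{proof}

\subsection{Einstein extensions}

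\begin{proof}[Proof of Theorem \ref{thm:main}]
If $\lambda<0$ and $S\neq0$, then $\tr S=-\tr(S^2)/\lambda>0$, so we can choose $\alpha$ with $\theta=1$. When $[S,A]=0$, formula \eqref{eqn:Ric} becomes $\Ric^M=\lambda I$ at $p$. By homogeneity $M$ is Einstein.

Conversely, let $M$ be Einstein. Evaluating \eqref{eqn:Ric} on $\partial_r$ shows that the Einstein constant is $\theta\lambda$, so $(1-\theta)\Ric^N=\alpha^2[S,A]$. The operator $\Ric^N=\lambda I+S$ is nonzero and orthogonal to $[S,A]$. Therefore $\theta=1$ and $[S,A]=0$. In particular $\tr S>0$, and so $\lambda=-\tr(S^2)/\tr S<0$.
\end{proof}

\subsection{Warped product Einstein extensions}

\begin{proof}[Proof of Theorem \ref{thm:wpe}]
The choice of $\alpha$ means that $1-\theta=-m\lambda\alpha^2$. At $p$ the Hessian of $r$, viewed as an operator, is $T_0=-\alpha S$. Hence $w^{-1}\Hess w$ acts as $\lambda^2\alpha^2$ on $\partial_r$ and as $-\lambda\alpha^2S$ on $T_oN$. By \eqref{eqn:Ric},
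\[
\frac{m}{w}\Hess w=-m\lambda\alpha^2\big(\Ric^N-\lambda I\big)=(1-\theta)\big(\Ric^N-\lambda I\big)=\Ric^M-\lambda I
\]
at $p$. The group $G$ acts isometrically and multiplies $w$ by constants, so \eqref{eqn:wpe} holds everywhere.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:codim}]
The Riemannian product $N\times\Real^m$ is homogeneous under $H\times\Real^m$. It is a normal semi-algebraic soliton with the same $\lambda$ and with derivation $D\oplus(-\lambda I)$, whose symmetric part has trace $\tr S-\lambda m$. By Theorem \ref{thm:main}, its one-dimensional extension
\[
E=\Real\times N\times\Real^m,\qquad g_E=dr^2+h_r+e^{2\lambda\alpha r}g_{\Real^m},\qquad\alpha^2=\frac{1}{\tr S-\lambda m},
\]
is a homogeneous Einstein manifold with Einstein constant $\lambda$. It contains $(N,h)$ as $\{0\}\times N\times\{0\}$.
\end{proof}

\begin{rem}
For $m\geq1$ the metric $g_E$ is the warped product $g+w^2g_{\Real^m}$ over the space of Theorem \ref{thm:wpe}. In \cite{HPW} its homogeneity is deduced from a structure theory for the solutions of \eqref{eqn:wpe} and their isometries, whereas here it holds by construction. The derivation $D\oplus(-\lambda I)$ does appear in \cite[proof of Theorem 5.1]{HPW}, where it is used in the opposite direction.
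\end{rem}

\begin{thebibliography}{HPW}

\bibitem[AK]{AK} D. V. Alekseevski\u{\i} and B. N. Kimel'fel'd, \emph{Structure of homogeneous Riemannian spaces with zero Ricci curvature}, Funkcional. Anal. i Prilo\v{z}en. \textbf{9} (1975), no. 2, 5--11.

\bibitem[AN]{AN} D. Alekseevsky and Y. Nikolayevsky, \emph{Einstein extensions of Riemannian manifolds}, arXiv:1810.08904.

\bibitem[Bo]{Bo} S. Bochner, \emph{Vector fields and Ricci curvature}, Bull. Amer. Math. Soc. \textbf{52} (1946), 776--797.

\bibitem[EW]{EW} J.-H. Eschenburg and M. Y. Wang, \emph{The initial value problem for cohomogeneity one Einstein metrics}, J. Geom. Anal. \textbf{10} (2000), 109--137.

\bibitem[HPW]{HPW} C. He, P. Petersen and W. Wylie, \emph{Warped product Einstein metrics on homogeneous spaces and homogeneous Ricci solitons}, arXiv:1302.0246.

\bibitem[Ja1]{Ja1} M. Jablonski, \emph{Homogeneous Ricci solitons}, arXiv:1109.6556.

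\bibitem[Ja2]{Ja2} M. Jablonski, \emph{Homogeneous Ricci solitons are algebraic}, arXiv:1309.2515.

\bibitem[Ko]{Ko} A. Komar, \emph{Covariant conservation laws in general relativity}, Phys. Rev. \textbf{113} (1959), 934--936.

\bibitem[Laf]{Laf} R. Lafuente, \emph{On homogeneous warped product Einstein metrics}, arXiv:1403.4901.

\bibitem[LL]{LL} R. Lafuente and J. Lauret, \emph{Structure of homogeneous Ricci solitons and the Alekseevskii conjecture}, arXiv:1212.6511.

\bibitem[La1]{La1} J. Lauret, \emph{Ricci soliton homogeneous nilmanifolds}, Math. Ann. \textbf{319} (2001), 715--733.

\bibitem[La2]{La2} J. Lauret, \emph{Ricci soliton solvmanifolds}, J. Reine Angew. Math. \textbf{650} (2011), 1--21.

\bibitem[Na]{Na} A. Naber, \emph{Noncompact shrinking four solitons with nonnegative curvature}, J. Reine Angew. Math. \textbf{645} (2010), 125--153.

\bibitem[PW]{PW} P. Petersen and W. Wylie, \emph{On gradient Ricci solitons with symmetry}, Proc. Amer. Math. Soc. \textbf{137} (2009), 2085--2092.

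\end{thebibliography}

\end{document}
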